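\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\row}{Row}
\DeclareMathOperator{\ddeg}{ddeg}
\DeclareMathOperator{\Tam}{Tam}
\newcommand{\up}{^{\mathrm{up}}}
\newcommand{\down}{^{\mathrm{down}}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title[A short proof of the invariance of rowmotion]{A short proof of the invariance of rowmotion\\ for alt $\nu$-Tamari lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
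Adenbaum et al.\ proved that the orbit structure of rowmotion on an alt $\nu$-Tamari lattice, together with the orbit sums of the down-degree, depends only on $\nu$. We give a short proof directly from the definitions. The elements are encoded as integer vectors, and the intertwining bijection adds $1$ to the first $k$ entries and applies rowmotion of a smaller lattice to the others.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\emph{Rowmotion} is a permutation of the elements of a finite semidistributive lattice. It was first studied for distributive lattices \cite{BS,CF,SW}, and the general definition is due to Barnard~\cite{Barnard}.

Nonisomorphic lattices sometimes have the same rowmotion dynamics. For instance, rowmotion is conjugate to the Kreweras complement both on the lattice of Dyck paths ordered by inclusion~\cite{AST} and on the Tamari lattice~\cite{Barnard}. These two lattices belong to the family of \emph{alt $\nu$-Tamari lattices} of Ceballos and Chenevi\`ere~\cite{CC}. Adenbaum, Barnard, Ceballos, Chenevi\`ere, Defant, Hopkins, M\"uller, Rubey, and Striker recently extended the coincidence to the whole family. Write $\row$ for rowmotion and $\ddeg(p)$ for the number of elements covered by $p$.

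\begin{theorem}[{\cite[Theorem~1.1]{ABC}}]\label{thm:main}
For any two alt $\nu$-Tamari lattices $L_1$ and $L_2$ with the same path $\nu$, there is a bijection $\Phi\colon L_1\to L_2$ such that:
\begin{itemize}
\item $\Phi\circ\row=\row\circ\,\Phi$;
\item $\sum_{p\in\mathcal O}\ddeg(p)=\sum_{p\in\mathcal O}\ddeg(\Phi(p))$ for every rowmotion orbit $\mathcal O$ of $L_1$.
\end{itemize}
\end{theorem}

Hooks and two-row shapes were treated independently by Eu, Hioe, and Lee~\cite{EHL}. The only general proof we know is the one in~\cite{ABC}. It models the elements by trees in a stack polyomino and invokes M\"uller's description of the edge labels~\cite{Mueller}. It then shows that the lattices are trim, so that a theorem of Thomas and Williams~\cite{TW} expresses rowmotion as a product of toggles. Finally, it slides the lower rows of the polyomino one step sideways and follows the nodes of a tree through the toggles of both shapes.

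We keep from~\cite{ABC} the plan of sliding the lower rows, but we need no trees, toggles, or trimness. The new observation is that the upper rows, taken by themselves, define a smaller alt $\nu$-Tamari lattice, and that its rowmotion $\rho$ compensates for the slide. We encode an element as an integer vector $(x,y)$, where $x$ belongs to the lower rows and $y$ to the upper rows. The constraint between $x$ and $y$ involves only the set of values that $y$ takes above the lower rows, and $\rho$ shifts this set by one. Hence
\[
\varphi(x,y)=(x+1,\rho(y))
\]
is a bijection between the lattices before and after the slide. We check that it intertwines rowmotion by comparing edge labels. The only result we use without proof is the one that defines rowmotion. The argument allows the cut to be made at any nonzero entry of the increment vector. In~\cite{ABC} only the last nonzero entry is treated, and the general case is anticipated in \cite[\S4.4]{ABC}.

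Section~\ref{sec:background} recalls the definition of rowmotion. Section~\ref{sec:alt} passes from paths to vectors and computes the edge labels. Section~\ref{sec:phi} proves Theorem~\ref{thm:main}, and Section~\ref{sec:future} mentions two questions.

\section{Lattices and rowmotion}\label{sec:background}

All lattices are finite. A lattice $L$ is \emph{semidistributive} if $a\vee b=a\vee c$ implies $a\vee(b\wedge c)=a\vee b$, and dually. Equivalently, for each cover $p\lessdot q$, the set $\{w: w\vee p=q\}$ has a least element and the set $\{w:w\wedge q=p\}$ has a greatest element. (If $a\vee b=a\vee c=q$ and $a\vee(b\wedge c)\le p\lessdot q$, then the first set contains $b$ and $c$ but nothing below both.)

The least element of the first set is the \emph{label} of the cover. Let $\cD(p)$ and $\cU(p)$ be the sets of labels of the covers below and above $p$, respectively. By~\cite{Barnard}, we have $|\cD(p)|=\ddeg(p)$, and the maps $\cD$ and $\cU$ are injective and have the same image. \emph{Rowmotion} is the bijection $\row\colon L\to L$ defined by
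\[
\cD(\row(p))=\cU(p).
\]

\section{Alt \texorpdfstring{$\nu$}{nu}-Tamari lattices}\label{sec:alt}

\subsection{Definition on paths}

Let $\nu=E^{\nu_0}NE^{\nu_1}\cdots NE^{\nu_n}$ be a path of east and north steps. A \emph{$\nu$-Dyck path} is a path $\mu=E^{\mu_0}NE^{\mu_1}\cdots NE^{\mu_n}$ with the same endpoints such that
\[
\mu_0+\dots+\mu_{i-1}\le\nu_0+\dots+\nu_{i-1}\qquad(1\le i\le n).
\]
Fix an \emph{increment vector}, that is, an integer vector $\delta=(\delta_1,\dots,\delta_n)$ with $0\le\delta_i\le\nu_i$. The \emph{altitude} along $\mu$ falls by $1$ at each east step and rises by $\delta_i$ at the $i$th north step. The \emph{excursion} of a north step is the shortest subpath that begins with this step and ends at its starting altitude. If the north step is immediately preceded by an east step, moving that east step to just after the excursion is called a \emph{rotation}. The \emph{alt $\nu$-Tamari lattice} $\Tam_\nu(\delta)$ consists of the $\nu$-Dyck paths, with $\mu\le\mu'$ when a sequence of rotations leads from $\mu$ to $\mu'$~\cite{CC}.

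\subsection{Definition on vectors}

Intervals such as $[a,b]$ and $(a,b]$ are intervals of integers. A \emph{stack} $F$ is a sequence of nested nonempty intervals
\[
[l_1,r_1]\subseteq[l_2,r_2]\subseteq\dots\subseteq[l_n,r_n],
\]
called its \emph{rows} and pictured from bottom to top. The stack of $(\nu,\delta)$ is defined, up to translation, by
\begin{equation}\label{eq:stack}
r_i-l_i=\nu_0+\dots+\nu_{i-1},\qquad r_{i+1}-r_i=\delta_i.
\end{equation}
Since $l_i-l_{i+1}=\nu_i-\delta_i$, these intervals are nested, and every stack comes from some pair $(\nu,\delta)$.

\begin{definition}
Let $L(F)$ be the set of integer vectors $p=(p_1,\dots,p_n)$ such that
\[
p_i\in[l_i,r_i]\ \text{ for all } i,\qquad p_j\notin(p_i,r_i]\ \text{ for all } i<j,
\]
ordered componentwise. Put
\[
B_i(p)=\bigcup_{h\le i}(p_h,r_h],\qquad u_i(p)=\min\{v>p_i: v\notin B_{i-1}(p)\}.
\]
\end{definition}

Thus $B_i(p)$ is the set of values blocked by the first $i$ entries, and $u_i(p)$ is the next unblocked value after $p_i$. These vectors are a variant of the bracket vectors of \cite{HT,CPS}, which Defant and Lin used to study rowmotion on $\nu$-Tamari lattices~\cite{DL}; see~\cite{BC} for related coordinates on framing lattices. The bijection below is the right-flushing map of \cite{CPS,CC}, with only the leftmost node of each row recorded.

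\begin{proposition}\label{prop:vectors}
If $F$ is the stack of $(\nu,\delta)$, then $\Tam_\nu(\delta)\cong L(F)$. The elements covering $p\in L(F)$ are obtained by choosing an index $i$ with $u_i(p)\le r_i$ and replacing $p_i$ by $u_i(p)$.
\end{proposition}

\begin{proof}
Put $r_{n+1}=r_n+\delta_n$. Read a path $\mu$ while maintaining a \emph{pile} of integers, initially $\{v:v\le r_1\}$. An east step removes the largest element of the pile. The $i$th north step records the largest element as $p_i$, without removing it, and then adds $(r_i,r_{i+1}]$ to the pile.

By induction, the integers removed before the $i$th north step are exactly those of $B_i(p)$, and $p_i$ is the $(\mu_{i-1}+1)$st largest element of $\{v\le r_i\}\setminus B_{i-1}(p)$. So sequences $(\mu_0,\dots,\mu_{n-1})$ of nonnegative integers correspond bijectively to vectors with $p_i\le r_i$ and $p_i\notin B_{i-1}(p)$ for all $i$. The $\nu$-Dyck condition says that $|B_i(p)|\le r_i-l_i$ for all $i$. It implies $p_i\ge l_i$, because $(p_i,r_i]\subseteq B_i(p)$. Conversely, if $p_h\ge l_h$ for all $h$, then $B_i(p)\subseteq(l_i,r_i]$. Hence $\mu\mapsto p$ is a bijection from the $\nu$-Dyck paths to $L(F)$.

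The $i$th north step is immediately preceded by an east step exactly when $u_i(p)\le r_i$, and that east step removes $u_i(p)$. The altitude measures the net growth of the pile. Therefore an excursion removes exactly the integers that it adds, and each of its north steps after the first records one of them. It follows that the rotation at the $i$th north step replaces $p_i$ by $u_i(p)$ and changes no other entry. This is a cover in $L(F)$, since all values in between are blocked.

Conversely, let $p<q$ in $L(F)$, and let $i$ be the first index where they differ. Then $q_i\notin B_{i-1}(q)=B_{i-1}(p)$, so $u_i(p)\le q_i\le r_i$. The rotation of $p$ at $i$ therefore exists and is at most $q$. Repeating this step, we reach $q$ by rotations.
\end{proof}

The next unblocked value can be read off from the repetitions in $p$.

\begin{lemma}\label{lem:next}
Let $p\in L(F)$ and $v\notin B_i(p)$. The least integer greater than $v$ and outside $B_i(p)$ is $v+1$ if none of $p_1,\dots,p_i$ equals $v$, and is $r_h+1$ if $p_h$ is the last of them that equals $v$. In particular,
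\begin{equation}\label{eq:u}
u_j(p)=\begin{cases}
p_j+1&\text{if $p_h\ne p_j$ for all $h<j$,}\\
r_h+1&\text{if $h<j$ is the last index with $p_h=p_j$.}
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
An interval $(p_g,r_g]$ that contains $v+1$ but not $v$ has $p_g=v$. This settles the first case. In the second case $(v,r_h]\subseteq B_i(p)$, so we must show that $r_h+1\notin B_i(p)$. Suppose that $r_h+1\in(p_g,r_g]$ with $g\le i$. Then $g>h$ and $p_g\le r_h$, so $p_g\le p_h=v$. The choice of $h$ forces $p_g<v$. Thus $v\in(p_g,r_g]$, a contradiction.
\end{proof}

\subsection{The edge labeling}

A \emph{box} of $F$ is a pair $(i,c)$ with $c\in(l_i,r_i]$; it lies in row $i$ and column $c$. The labeling of covers by boxes is due to M\"uller~\cite{Mueller}. For vectors it has a short proof.

\begin{proposition}\label{prop:labels}
The poset $L(F)$ is a semidistributive lattice. Its labels can be identified with boxes in such a way that
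\begin{align}
\cU(p)&=\{(i,u_i(p)): u_i(p)\le r_i\},\label{eq:U}\\
\cD(p)&=\{(i,p_i): p_i>l_i\text{ and }p_j\ne p_i\text{ for all }j>i\}.\label{eq:D}
\end{align}
\end{proposition}

\begin{proof}
The condition on a pair $i<j$ reads ``$p_j\le p_i$ or $p_j>r_i$'', so $L(F)$ is closed under componentwise maximum. It has the least element $(l_1,\dots,l_n)$, so it is a lattice.

Let $p\lessdot q$ raise the $i$th entry to $c$. Then $w\wedge q=p$ means that $w\ge p$ and $w_i<c$. The set of such $w$ is closed under joins, so it has a greatest element. Next, $w\vee p=q$ means that $w\le q$ and $w_i=c$. Define
\[
m_h=\begin{cases}c&\text{if $h\le i$ and $c\in[l_h,r_h]$,}\\ l_h&\text{otherwise.}\end{cases}
\]
Then $m\in L(F)$, since $(m_h,r_h]$ contains no $l_j$ with $j>h$, and does not contain $c$ if $h\le i$. Any $w\in L(F)$ with $w_i=c$ has $w_h\ge c$ whenever $h\le i$ and $c\le r_h$, so $w\ge m$. In particular $m\le q$, and $m$ is the least solution of $w\vee p=q$. The label $m$ depends only on the box $(i,c)$. It also determines this box, as $i$ is the last index with $m_i\ne l_i$. Now \eqref{eq:U} follows from Proposition~\ref{prop:vectors}.

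For \eqref{eq:D}, we must decide when the entry $p_i$ alone can be decreased. This is impossible if $p_i=l_i$ or if a later entry equals $p_i$. Otherwise, replace $p_i$ by the largest $v<p_i$ outside $B_{i-1}(p)$. We have $v\ge l_i$, since $l_i\notin B_{i-1}(p)$. The set $B_i(p)$ gains only the value $p_i$, which is not a later entry, so the new vector lies in $L(F)$.
\end{proof}

\section{The rowmotion-intertwining bijection}\label{sec:phi}

\subsection{The map \texorpdfstring{$\varphi$}{phi}}

Fix a stack $F$ and an index $k<n$ with $r_k<r_{k+1}$. Moving the rows $1,\dots,k$ one step to the right gives another stack $\widetilde F$. In terms of \eqref{eq:stack}, this keeps $\nu$ and decreases $\delta_k$ by one.

Let $F\down$ and $F\up$ be the stacks formed by the rows $1,\dots,k$ and $k+1,\dots,n$ of $F$, with the original row numbers. Let $\rho$ be rowmotion on $L(F\up)$. For $x\in L(F\down)$, put $B(x)=B_k(x)$, a subset of $(l_k,r_k]$, and let $x+1$ be the vector obtained by adding $1$ to every entry. With $x$ ranging over $L(F\down)$ and $y,z$ over $L(F\up)$, we have
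\begin{equation}\label{eq:split}
\begin{aligned}
L(F)&=\{(x,y):\text{no entry of $y$ lies in $B(x)$}\},\\
L(\widetilde F)&=\{(x+1,z):\text{no entry of $z$ lies in $B(x)+1$}\}.
\end{aligned}
\end{equation}
The expressions $u_j(y)$, $\cU(y)$, and $\cD(y)$ always refer to the lattice $L(F\up)$.

\begin{lemma}\label{lem:shift}
Let $y\in L(F\up)$ and $v\in[l_k,r_k]$. Then $v$ is an entry of $y$ if and only if $v+1$ is an entry of $\rho(y)$.
\end{lemma}

\begin{proof}
We have $l_j<v+1\le r_j$ for all $j>k$. By \eqref{eq:u} and \eqref{eq:U}, the set $\cU(y)$ has a box in column $v+1$ exactly when $v$ is an entry of $y$: the box comes from the first occurrence. By \eqref{eq:D}, the set $\cD(\rho(y))$ has a box in column $v+1$ exactly when $v+1$ is an entry of $\rho(y)$: the box comes from the last occurrence. These two sets are equal.
\end{proof}

When $F\up$ is a rectangle, this shift is part of the familiar rotation of the Stanley--Thomas word; see~\cite{PR}. By \eqref{eq:split} and Lemma~\ref{lem:shift}, we obtain a bijection
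\[
\varphi\colon L(F)\to L(\widetilde F),\qquad \varphi(x,y)=(x+1,\rho(y)).
\]

\begin{theorem}\label{thm:commute}
We have $\row(\varphi(p))=\varphi(\row(p))$ for all $p\in L(F)$.
\end{theorem}

\begin{example}
The stack $F=([0,1],[0,2],[0,3])$ gives the Tamari lattice with $14$ elements. For $k=1$ we get $\widetilde F=([1,2],[0,2],[0,3])$. One orbit of $\rho$ is $22\mapsto03\mapsto10\mapsto21\mapsto22$. Here is a rowmotion orbit of $L(F)$, with its image under $\varphi$ below it:
\[
\begin{array}{cc}
L(F):&022\mapsto103\mapsto110\mapsto121\mapsto022,\\[2pt]
L(\widetilde F):&103\mapsto210\mapsto221\mapsto222\mapsto103.
\end{array}
\]
The down-degrees are $1,2,1,2$ in the first orbit and $1,2,2,1$ in the second.
\end{example}

\subsection{Proof of Theorem~\ref{thm:commute}}

We compare labels in the lower and upper rows separately. Write $\cU\down,\cD\down$ for the parts of $\cU,\cD$ in rows $1,\dots,k$, and $\cU\up,\cD\up$ for the remaining parts. A map of the integers, such as adding $1$, acts on vectors entrywise and on boxes through their columns. Formula \eqref{eq:U} looks only at earlier entries and formula \eqref{eq:D} only at later ones, so in both lattices
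\begin{equation}\label{eq:local}
\cU\down(x,y)=\cU(x),\qquad \cD\up(x,y)=\cD(y).
\end{equation}

\begin{lemma}\label{lem:lower}
For $p\in L(F)$, we have $\cU\down(\varphi(p))=\cU\down(p)+1$ and $\cD\down(\varphi(p))=\cD\down(p)+1$.
\end{lemma}

\begin{proof}
The first identity follows from \eqref{eq:local}. By \eqref{eq:D}, the set $\cD\down(x,y)$ depends only on $x$ and on which entries of $x$ occur in $y$. The entries of $x$ lie in $[l_k,r_k]$, so the second identity follows from Lemma~\ref{lem:shift}.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $p=(x,y)\in L(F)$ and $\row(p)=(x',y')$. Then
\[
\cU\up(\varphi(p))=\cU(y')\qquad\text{and}\qquad|\cD\up(\varphi(p))|=|\cD(y')|.
\]
\end{lemma}

\begin{proof}
Let $\sigma(v)$ be the least integer that is at least $v$ and lies outside $B(x)$. We claim that
\begin{equation}\label{eq:round}
u_j(x,y)=\sigma(u_j(y))\qquad(j>k).
\end{equation}
If $y_j$ occurs earlier in $y$, then by \eqref{eq:u} both sides equal the same number $r_h+1$, with $h>k$. Otherwise, Lemma~\ref{lem:next} for $v=y_j$ gives the same answer with $i=j-1$ as with $i=k$. Thus $u_j(x,y)=\sigma(y_j+1)$, and $y_j+1=u_j(y)$. This proves the claim.

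Put $z=\rho(y)$. The proof of \eqref{eq:round} did not use $r_k<r_{k+1}$, so it applies to $\widetilde F$ as well. There the blocked set is $B(x)+1$, and we get
\begin{equation}\label{eq:roundtilde}
u_j(x+1,z)=\sigma(u_j(z)-1)+1\qquad(j>k).
\end{equation}

The map $\sigma$ is weakly increasing, satisfies $\sigma(v)\ge v$, and fixes $l_j$ and $r_j$ for all $j>k$. Hence $\sigma(z)\in L(F\up)$, and \eqref{eq:round} gives $\cU\up(p)=\sigma(\cU(y))$. Moreover, $\sigma$ keeps distinct entries of $z$ distinct. Indeed, $z_j-1\notin B(x)$ by \eqref{eq:split}, so $z_h<z_j$ implies $\sigma(z_h)\le z_j-1<\sigma(z_j)$. Therefore \eqref{eq:D} gives $\cD(\sigma(z))=\sigma(\cD(z))$. Altogether,
\[
\cD(y')=\cU\up(p)=\sigma(\cU(y))=\sigma(\cD(z))=\cD(\sigma(z)).
\]
Since $\cD(z)=\cD\up(\varphi(p))$ has at most one box in each row, this proves the second assertion. Since $\cD$ is injective, it also shows that $y'=\sigma(z)$.

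Finally, $z$ and $\sigma(z)$ have the same pattern of repeated entries. So by \eqref{eq:u}, the pair of numbers $u_j(z)-1$ and $u_j(\sigma(z))-1$ is either $z_j$ and $\sigma(z_j)$, or $r_h$ and $r_h=\sigma(r_h)$ for some $h>k$. In both cases \eqref{eq:roundtilde} becomes $u_j(x+1,z)=u_j(\sigma(z))=u_j(y')$. This proves the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:commute}]
Let $p'=\row(p)=(x',y')$. By Lemmas~\ref{lem:lower} and~\ref{lem:upper} and by \eqref{eq:local},
\begin{align*}
\cU\down(\varphi(p))&=\cU\down(p)+1=\cD\down(p')+1=\cD\down(\varphi(p')),\\
\cU\up(\varphi(p))&=\cU(y')=\cD(\rho(y'))=\cD\up(\varphi(p')).
\end{align*}
Thus $\cU(\varphi(p))=\cD(\varphi(p'))$, which means that $\row(\varphi(p))=\varphi(p')$.
\end{proof}

\subsection{The down-degree statistic}

As in \cite[\S4.3]{ABC}, we count the lower and upper rows separately.

\begin{corollary}\label{cor:ddeg}
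For every rowmotion orbit $\mathcal O$ of $L(F)$, we have $\sum_{p\in\mathcal O}\ddeg(\varphi(p))=\sum_{p\in\mathcal O}\ddeg(p)$.
\end{corollary}

\begin{proof}
Lemmas~\ref{lem:lower} and~\ref{lem:upper} give $\ddeg(\varphi(p))=|\cD\down(p)|+|\cD\up(\row(p))|$. Sum over $\mathcal O$, which is permuted by $\row$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:vectors}, we may take $L_1=L(F_1)$ and $L_2=L(F_2)$, where the stacks $F_1$ and $F_2$ have the same row lengths $r_i-l_i$. As long as the right endpoints of a stack are not all equal, a move $F\mapsto\widetilde F$ is available. It preserves the row lengths and decreases $r_n-r_1$. Such moves therefore bring $F_1$ and $F_2$ to the same right-justified stack, up to translation. Let $\Phi_1$ and $\Phi_2$ be the corresponding compositions of maps $\varphi$. By Theorem~\ref{thm:commute} and Corollary~\ref{cor:ddeg}, the bijection $\Phi=\Phi_2^{-1}\circ\Phi_1$ has both required properties.
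\end{proof}

\begin{remark}
When $\delta_k$ is the last nonzero entry of $\delta$, our $\varphi$ is a new description of the map $\mathrm{flush}\circ\tau\up$ of~\cite{ABC}. There $\row=\tau\down\circ\tau\up$, where $\tau\up$ changes only the upper entries and $\tau\down$ only the lower ones. In the notation of the proof of Lemma~\ref{lem:upper}, this forces $\tau\up(x,y)=(x,\sigma(z))$. The map $\mathrm{flush}$ preserves the underlying path. The vectors $(x,\sigma(z))$ and $(x+1,z)$ do encode the same path, because $\sigma$ matches the two piles in increasing order from the $k$th north step on.
\end{remark}

\section{Future directions}\label{sec:future}

Two extensions of Theorem~\ref{thm:main} are conjectured in \cite[\S6]{ABC}, one to cross Tamari lattices and one to piecewise-linear rowmotion. We prove neither. Our argument uses that the rows are nested in a single direction, which is why $\cU$ depends only on earlier entries and $\cD$ only on later ones. Can an intertwining bijection for moon polyominoes still be built from rowmotion on a smaller shape? Is there a piecewise-linear form of Lemma~\ref{lem:shift} that lifts the formula for $\varphi$?

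\begin{thebibliography}{99}

\bibitem{ABC}
B.~Adenbaum, E.~Barnard, C.~Ceballos, C.~Chenevi\`ere, C.~Defant, S.~Hopkins, M.~M\"uller, M.~Rubey, and J.~Striker.
Invariance of rowmotion for variants of the Tamari lattice.
arXiv:2609.12983, 2026.

\bibitem{AST}
D.~Armstrong, C.~Stump, and H.~Thomas.
A uniform bijection between nonnesting and noncrossing partitions.
\emph{Trans. Amer. Math. Soc.}, 365(8):4121--4151, 2013.

\bibitem{Barnard}
E.~Barnard.
The canonical join complex.
\emph{Electron. J. Combin.}, 26(1):Paper No.~1.24, 2019.

\bibitem{BC}
J.~Berggren and C.~Chenevi\`ere.
Extended abstract: Canonical join complex and cubical coordinates for all framing lattices.
arXiv:2605.15319, 2026.

\bibitem{BS}
A.~E. Brouwer and A.~Schrijver.
\emph{On the period of an operator, defined on antichains}.
Report ZW 24/74, Mathematisch Centrum, Amsterdam, 1974.

\bibitem{CF}
P.~J. Cameron and D.~G. Fon-Der-Flaass.
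Orbits of antichains revisited.
\emph{European J. Combin.}, 16(6):545--554, 1995.

\bibitem{CC}
C.~Ceballos and C.~Chenevi\`ere.
On linear intervals in the alt $\nu$-Tamari lattices.
\emph{Comb. Theory}, 4(2):Paper No.~18, 2024.

\bibitem{CPS}
C.~Ceballos, A.~Padrol, and C.~Sarmiento.
The $\nu$-Tamari lattice via $\nu$-trees, $\nu$-bracket vectors, and subword complexes.
\emph{Electron. J. Combin.}, 27(1):Paper No.~1.14, 2020.

\bibitem{DL}
C.~Defant and J.~Lin.
Rowmotion on $m$-Tamari and biCambrian lattices.
\emph{Comb. Theory}, 4(1):Paper No.~15, 2024.

\bibitem{EHL}
S.-P. Eu, V.-C. Hioe, and Y.-L. Lee.
Rowmotion on hook and two-row alt $\nu$-Tamari lattices.
arXiv:2605.29431, 2026.

\bibitem{HT}
S.~Huang and D.~Tamari.
Problems of associativity: A simple proof for the lattice property of systems ordered by a semi-associative law.
\emph{J. Combin. Theory Ser. A}, 13:7--13, 1972.

\bibitem{Mueller}
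M.~M\"uller.
A combinatorial model for the canonical join complex of alt $\nu$-Tamari lattices.
arXiv:2605.13770, 2026.

\bibitem{PR}
J.~Propp and T.~Roby.
Homomesy in products of two chains.
\emph{Electron. J. Combin.}, 22(3):Paper No.~3.4, 2015.

\bibitem{SW}
J.~Striker and N.~Williams.
Promotion and rowmotion.
\emph{European J. Combin.}, 33(8):1919--1942, 2012.

\bibitem{TW}
H.~Thomas and N.~Williams.
Rowmotion in slow motion.
\emph{Proc. Lond. Math. Soc. (3)}, 119(5):1149--1178, 2019.

\end{thebibliography}

\end{document}
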